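\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{xpar}[theorem]{}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Multisymmetric functions and logarithms]
{Minimal generators for multisymmetric functions\\
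by logarithmic differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Rydh's theorem, which describes a
minimal set of generators for the ring of multisymmetric functions
$\bigl(A[x_1,\dots,x_r]^{\otimes_A d}\bigr)^{\SG_d}$ over an arbitrary
commutative ring $A$. Over an algebraically closed field, the linear forms on
the indecomposable invariants are the polynomials of degree at most $d$ in the
coefficients of $F\in 1+(x_1,\dots,x_r)$ which turn products into sums. Up to a
scalar there is one polynomial turning products into sums in each multidegree,
and it is read off from a logarithmic derivative of $F$. The theorem amounts to
computing its degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring and let the symmetric group $\SG_d$ permute the
factors of $A[x_1,\dots,x_r]^{\otimes_A d}$. The invariants are the
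multisymmetric functions. When $A$ contains the rational numbers they are
generated in degree at most $d$. This goes back to Schl\"afli and Junker,
cf.~\cite{schlafli,junker}, and Richman~\cite{richman} showed that it is enough
for $d!$ to be invertible.

Over other rings, generators of higher degree appear. Campbell, Hughes and
Pollack~\cite{chp} bounded their degree by $\max(d,rd(d-1)/2)$, and
Fleischmann~\cite{fleischmann} lowered this to $\max(d,r(d-1))$.
Vaccarino~\cite{vaccarino} derived an explicit generating set from the latter
bound, and Domokos~\cite[\S5]{domokos} gave a short proof of the bound by
calculating with Amitsur's formula modulo decomposable elements. A
\emph{minimal} generating set was found by Feshbach~\cite{feshbach} for
$A=\mathbb{F}_2$ and by Rydh~\cite{rydh} for every $A$.

Rydh's answer is in terms of digits. If $p$ is a prime and $n=\sum_j n_jp^j$
with $0\le n_j<p$, put $Q_p(n)=\sum_j n_jt^j\in\Z[t]$. For $\beta\in\N^r$ put
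$Q_p(\beta)=\sum_i Q_p(\beta_i)$ and $|\beta|=\sum_i\beta_i$. Polynomials in
$t$ are ordered by their values at large $t$. Define multisymmetric functions
$e_k(f)$ by $(1+Tf)^{\otimes d}=\sum_k e_k(f)T^k$. Our aim is a simpler proof
of the following result, cf.~Theorem~\ref{T:main}.

\begin{theorem*}[{Rydh \cite[Thm.~7.19]{rydh}}]
Let $A\neq 0$ and $r,d\ge1$. Consider the pairs $(k,\alpha)$ with
$1\le k\le d$, $\alpha\in\N^r$ and $\gcd(\alpha)=1$ such that
$k|\alpha|\le d$, or $Q_p(k\alpha)\le Q_p(d)$ for some prime $p$ which is not
invertible in $A$. The corresponding elements $e_k(x^\alpha)$ generate the
$A$-algebra $\bigl(A[x_1,\dots,x_r]^{\otimes_A d}\bigr)^{\SG_d}$, and none of
them can be omitted.
\end{theorem*}

The optimal degree bound, also due to Rydh, follows in a few lines,
cf.~Corollary~\ref{C:bound}.

\medskip
The proof in~\cite{rydh} produces generators by induction on length, reduces
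their number by generalized Newton relations, and lifts relations to a higher
symmetric power. There the coefficient of every basis element on the remaining
generator is determined. A six-step lemma on $p$-adic orders of multinomial
coefficients then decides when these coefficients generate the unit ideal. We
are not aware of another proof for general $A$.

We work on the dual side, where no relations have to be found. By Nakayama's
lemma we may take $A$ to be an algebraically closed field. The argument then has
three steps.
\begin{enumerate}
\item Since $F\mapsto F^{\otimes d}$ is multiplicative, a linear form on the
indecomposables of multidegree $\beta$ is the same as a polynomial $P$ in the
coefficients of $F$, of weight $\beta$ and degree at most $d$, such that
$P(FG)=P(F)+P(G)$.
\item Without the restriction on the degree, these polynomials are the multiples
of a single one, $L_\beta$. It is a Frobenius power of a coefficient of
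$x_i\partial_iF/F$.
\item The degree of $L_\beta$ is at most $d$ exactly when
$Q_p(\beta)\le Q_p(d)$.
\end{enumerate}
Generation and minimality are thus proved at the same time. We do not use
divided powers, Newton identities, $p$-adic orders of multinomial coefficients,
or even the fundamental theorem on symmetric polynomials.

Several of the ingredients are familiar. Step (i) combines Roby's description of
linear forms on symmetric tensors as polynomial laws~\cite{roby} with the
duality between indecomposable and primitive elements known from Hopf
algebras~\cite{milnor-moore}. In step (ii), the factorization into binomials and
the coefficients of the logarithmic derivative are the usual coordinates and
ghost components of big Witt vectors; for the factorization in several
variables see~\cite[\S3]{russell}. The polynomials $Q_p$ are Rydh's. The choice
of digits in Lemma~\ref{L:digits}~(ii) is the observation which ends the proof
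of his Main Lemma, combined with the criterion of Lucas and Dickson for a
multinomial coefficient to be prime to $p$. Remark~\ref{R:compare} compares the
two proofs further. None of these results is assumed below.

\medskip
The facts about digits are collected in \S\ref{S:digits}. Steps (ii) and (iii)
do not involve invariants and are carried out in \S\ref{S:log}. Step (i) and the
proof of the theorem are in \S\ref{S:gen}. The last section, which the proof
does not need, contains an example and the degree bound.

\section{Multi-indices and digits}\label{S:digits}

\begin{notation}
We fix $r,d\ge1$ and let $\M=\N^r\setminus\{0\}$. The coefficient of $x^\gamma$
in a polynomial or power series $f$ is written $[x^\gamma]f$, and $x^\gamma$
\emph{occurs} in $f$ if this coefficient is non-zero. To include characteristic
zero we put $Q_0(n)=n$ and $Q_0(\beta)=|\beta|$, as constant polynomials.
\end{notation}

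\begin{xpar}\label{X:rules}
Let $p$ be a prime or zero. A carry in base $p$ replaces $pt^j$ by the larger
polynomial $t^{j+1}$. Hence
\begin{equation}\label{E:super}
Q_p(\gamma+\delta)\ge Q_p(\gamma)+Q_p(\delta),
\qquad Q_p(\gamma)\ge1\ \text{ if }\gamma\ne0.
\end{equation}
In particular $Q_p$ is strictly increasing on $\N$, and
$Q_p(\gamma)\le Q_p(|\gamma|)$. If $p$ is a prime and $q=p^s$, then
$Q_p(q\gamma)=t^sQ_p(\gamma)$, while $Q_p(d)-t^sQ_p(\floor{d/q})$ is
non-negative and of degree less than $s$. Therefore
\begin{equation}\label{E:shift}
Q_p(q\gamma)\le Q_p(d)\iff Q_p(\gamma)\le Q_p(\floor{d/q}).
\end{equation}
This holds trivially for $p=0$ and $q=1$.
\end{xpar}

\begin{lemma}\label{L:digits}
Let $K$ be a field of characteristic $p\ge0$, let $n\in\N$, and let
$\ell=x_1+\dots+x_r\in K[x_1,\dots,x_r]$.
\begin{enumerate}
\item If $f\in K[x_1,\dots,x_r]$ has no constant term and $x^\delta$ occurs in
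$f^n$, then $Q_p(\delta)\ge Q_p(n)$.
\item If $\gamma\in\N^r$ and $Q_p(\gamma)>Q_p(n)$, then some divisor
$x^\delta\neq x^\gamma$ of $x^\gamma$ occurs in $\ell^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=0$ both statements are clear, as every monomial of degree $n$ occurs in
$\ell^n$. Let $p>0$, and write $n_j$ and $\gamma_{ij}$ for the coefficients of
$t^j$ in $Q_p(n)$ and $Q_p(\gamma_i)$.

(i) We have $f^n=\prod_j(f^{p^j})^{n_j}$. Every exponent occurring in $f^{p^j}$
has the form $p^j\epsilon$ with $\epsilon\neq0$, and
$Q_p(p^j\epsilon)\ge t^j$. Now apply~\eqref{E:super}.

(ii) Let $t^h$ be the highest power at which $Q_p(\gamma)$ and $Q_p(n)$ differ,
so that $\sum_i\gamma_{ih}>n_h$. We choose the digits $\delta_{ij}$ of $\delta$
as follows. For $j>h$ let $\delta_{ij}=\gamma_{ij}$. For $j=h$ take any
$0\le\delta_{ih}\le\gamma_{ih}$ with sum $n_h$, and pick an index $i_0$ for
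which $\delta_{i_0h}<\gamma_{i_0h}$. For $j<h$ let $\delta_{i_0j}=n_j$, and
$\delta_{ij}=0$ if $i\ne i_0$. Then $x^\delta$ is a proper divisor of
$x^\gamma$, and $\sum_i\delta_{ij}=n_j$ for every $j$. Since expansions in base
$p$ are unique, the coefficient of $x^\delta$ in
$\ell^n=\prod_j(x_1^{p^j}+\dots+x_r^{p^j})^{n_j}$ is
$\prod_j n_j!/(\delta_{1j}!\cdots\delta_{rj}!)$. It is non-zero because
$n_j<p$.
\end{proof}

\section{Logarithmic polynomials}\label{S:log}

In this section $K$ is an algebraically closed field of characteristic $p\ge0$,
and $\m$ is the ideal $(x_1,\dots,x_r)$ of $K[x_1,\dots,x_r]$. We fix
$\beta\in\M$.

\begin{definition}
Take a variable $u_\gamma$ for each $\gamma\in\M$. A monomial
$u^\nu=\prod_\gamma u_\gamma^{\nu_\gamma}$ has \emph{degree}
$|\nu|=\sum\nu_\gamma$ and \emph{weight} $\sum\nu_\gamma\gamma\in\N^r$. A
polynomial $P\in K[u_\gamma:\gamma\in\M]$ has weight $\beta$ if all its
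monomials do. For $F\in1+\m$ we let $P(F)$ be the value of $P$ at
$u_\gamma=[x^\gamma]F$. As $K$ is infinite, these values determine $P$. We call
$P$ \emph{logarithmic} if
\[
P(FG)=P(F)+P(G)\qquad\text{for all }F,G\in1+\m.
\]
\end{definition}

\begin{xpar}[The polynomial $L_\beta$]\label{X:L}
Write $\beta=q\beta'$, where $q$ is the largest power of $p$ dividing
$\gcd(\beta)$, and $q=1$ if $p=0$. Fix an index $i$ such that $\beta'_i\neq0$ in
$K$, and let $\theta=x_i\,\partial/\partial x_i$. For $F=1+f\in1+\m$ we expand
$\theta F/F$ as a power series and put
\begin{equation}\label{E:L}
L_\beta(F)=\Bigl([x^{\beta'}]\frac{\theta F}{F}\Bigr)^{q}
=\Bigl(\sum_{n\ge0}(-1)^nH_n(F)\Bigr)^q,
\qquad H_n(F)=[x^{\beta'}](f^n\,\theta f).
\end{equation}
Here $H_n$ is a homogeneous polynomial of degree $n+1$ and weight $\beta'$, and
it is zero for $n\ge|\beta'|$. So $L_\beta$ is a polynomial of weight $\beta$.
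It is logarithmic, by the Leibniz rule and the additivity of $q$-th powers.

Suppose that $\beta=k\alpha$ with $\gcd(\alpha)\ne0$ in $K$. Then $q$ divides
$k$ and $\beta'=(k/q)\alpha$, so $\alpha_i\neq0$ in $K$. For $F=1+x^\alpha$ we
have $\theta F/F=\alpha_ix^\alpha/(1+x^\alpha)$, whence
\begin{equation}\label{E:value}
L_\beta(1+x^\alpha)=\pm\alpha_i^q\neq0.
\end{equation}
\end{xpar}

\begin{proposition}\label{P:unique}
Every logarithmic polynomial $P$ of weight $\beta$ is a scalar multiple of
$L_\beta$.
\end{proposition}

\begin{proof}
Write $\beta=k\alpha$ with $\gcd(\alpha)=1$. By~\eqref{E:value} we may subtract
a multiple of $L_\beta$ and assume that $P(1+x^\alpha)=0$. This says that
$u_\alpha^k$ does not appear in $P$. We show that $P=0$.

No other monomial $u_\gamma^j$ with $\gcd(\gamma)=1$ has weight $\beta$. Thus
$P(1+bx^\gamma)=0$ whenever $\gcd(\gamma)=1$ and $b\in K$. As $K$ is
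algebraically closed, $1+ax^{m\gamma}$ is a product of $m$ factors of the form
$1+bx^\gamma$. Hence $P$ vanishes on all binomials $1+ax^\gamma$ with
$\gamma\in\M$, and on all their products.

Every $F\in1+\m$ is congruent modulo $\m^n$ to such a product $\Pi$, by
induction on $n\geq1$: if $F-\Pi\equiv\sum_{|\gamma|=n}a_\gamma x^\gamma$ modulo
$\m^{n+1}$, multiply $\Pi$ by $\prod_{|\gamma|=n}(1+a_\gamma x^\gamma)$. Since
$P(F)$ depends only on $F$ modulo $\m^{|\beta|+1}$, we get $P(F)=0$.
\end{proof}

\begin{proposition}\label{P:degree}
We have $\deg L_\beta\le d$ if and only if $Q_p(\beta)\le Q_p(d)$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{E:H}
H_n\neq0\iff Q_p(\beta')>Q_p(n).
\end{equation}
If $x^{\beta'}$ occurs in $f^n\,\theta f$ for some $f\in\m$, then
$\beta'=\delta+\epsilon$, where $x^\delta$ occurs in $f^n$ and $\epsilon\neq0$.
By~\eqref{E:super} and Lemma~\ref{L:digits}~(i) we get
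$Q_p(\beta')>Q_p(\delta)\ge Q_p(n)$.

Conversely, if $Q_p(\beta')>Q_p(n)$, then Lemma~\ref{L:digits}~(ii) gives
$\beta'=\delta+\epsilon$, where $x^\delta$ occurs in $\ell^n$ and
$\epsilon\neq0$. Take $f=\ell+cx^\epsilon$ with $c\in K$. The coefficient of $c$
in $f^n\,\theta f$ is
\[
n\ell^{n-1}x^\epsilon\,\theta\ell+\ell^n\,\theta x^\epsilon
=\theta(\ell^nx^\epsilon).
\]
The coefficient of $c$ in $H_n(1+f)$ is therefore
$\beta'_i\,[x^\delta]\ell^n\neq0$. This proves~\eqref{E:H}.

By~\eqref{E:L}, we have $\deg L_\beta\le d$ if and only if $H_n=0$ for all
$n\ge\floor{d/q}$. As $Q_p$ is increasing on $\N$, \eqref{E:H} shows that this
means $Q_p(\beta')\le Q_p(\floor{d/q})$. We conclude by~\eqref{E:shift}.
\end{proof}

\section{Generators for the multisymmetric functions}\label{S:gen}

For a commutative ring $A$ we write
$R=\bigl(A[x_1,\dots,x_r]^{\otimes_A d}\bigr)^{\SG_d}$. This algebra is graded
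by $\N^r$, with $R_0=A$, and $e_k(x^\alpha)$ has multidegree $k\alpha$. Note
that $e_k(x^\alpha)=0$ for $k>d$.

\begin{xpar}[Basis]
The group $\SG_d$ permutes the tensor products of monomials, so their orbit sums
form a basis of $R$. For a finitely supported $\nu\colon\M\to\N$ with
$|\nu|\le d$, let $z_\nu$ be the sum of the distinct tensors having
$\nu_\gamma$ factors $x^\gamma$ for each $\gamma\in\M$, and $d-|\nu|$ factors
$1$. These are the orbit sums, and the multidegree of $z_\nu$ is the weight of
$u^\nu$. Multiplying out, we obtain
\begin{equation}\label{E:norm}
F^{\otimes d}=\sum_{|\nu|\le d}a^\nu z_\nu
\qquad\text{for }F=1+\sum_{\gamma\in\M}a_\gamma x^\gamma.
\end{equation}
\end{xpar}

\begin{xpar}[Indecomposables]\label{X:indec}
Let $I=\bigoplus_{\beta\in\M}R_\beta$, and let $D_\beta(A)$ be the part of
$I/I^2$ of multidegree $\beta$. By induction on the total degree, a set of
multihomogeneous elements of $I$ generates the algebra $R$ if and only if it
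spans $I/I^2$.

The module $D_\beta(A)$ is finitely generated. It is the cokernel of the
multiplication map $\bigoplus R_\gamma\otimes_A R_{\beta-\gamma}\to R_\beta$,
where $\gamma$ and $\beta-\gamma$ lie in $\M$. The basis $(z_\nu)$ shows that
$R$ commutes with base change, so $D_\beta(A)\otimes_AK=D_\beta(K)$ for every
$A$-algebra $K$.
\end{xpar}

\begin{proposition}\label{P:field}
Let $K$ be an algebraically closed field of characteristic $p\ge0$, and let
$\beta=k\alpha\in\M$ with $\gcd(\alpha)\ne0$ in $K$. Then $D_\beta(K)$ is
spanned by $e_k(x^\alpha)$. It is non-zero if and only if
$Q_p(\beta)\le Q_p(d)$.
\end{proposition}

\begin{proof}
Take $A=K$. Given a linear form $\lambda$ on $R_\beta$, extend it by zero to the
other multidegrees and put $P_\lambda=\sum_\nu\lambda(z_\nu)u^\nu$. This
identifies the linear forms on $R_\beta$ with the polynomials of weight $\beta$
and degree at most $d$. By~\eqref{E:norm} we have
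$P_\lambda(F)=\lambda(F^{\otimes d})$ for $F\in1+\m$.

Since $K$ is infinite, \eqref{E:norm} also shows that the elements
$F^{\otimes d}-1$ with $F\in1+\m$ span $I$. So $I^2$ is spanned by their
pairwise products, and
\[
\lambda\bigl((F^{\otimes d}-1)(G^{\otimes d}-1)\bigr)
=P_\lambda(FG)-P_\lambda(F)-P_\lambda(G).
\]
Thus $\lambda$ vanishes on $I^2$ if and only if $P_\lambda$ is logarithmic. By
Proposition~\ref{P:unique}, the dual of $D_\beta(K)$ is therefore $KL_\beta$ if
$\deg L_\beta\le d$, and zero otherwise. Proposition~\ref{P:degree} now gives
the second statement. Finally, if $P_\lambda=L_\beta$ then
\[
\lambda\bigl(e_k(x^\alpha)\bigr)=\lambda\bigl((1+x^\alpha)^{\otimes d}\bigr)
=L_\beta(1+x^\alpha)\neq0
\]
by~\eqref{E:value}, which gives the first.
\end{proof}

\begin{definition}
A multidegree $\beta\in\M$ is \emph{essential} for $A$ if $|\beta|\le d$, or if
$Q_p(\beta)\le Q_p(d)$ for some prime $p$ which is not invertible in $A$.
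\end{definition}

\begin{theorem}\label{T:main}
Let $A$ be a non-zero commutative ring. For each essential $\beta$ choose a
factorization $\beta=k\alpha$ with $\gcd(\alpha)$ invertible in $A$. Then
$k\le d$, and the chosen elements $e_k(x^\alpha)$ generate the $A$-algebra $R$.
Every set of multihomogeneous generators of $R$ contains an element of each
essential multidegree. In particular, the chosen set is minimal.
\end{theorem}

\begin{proof}
Let $K$ run through the algebraic closures of the residue fields at the maximal
ideals of $A$. There is at least one such $K$, and the primes which occur as
characteristics are exactly those not invertible in $A$. By Nakayama's lemma, a
finitely generated $A$-module $M$ is zero if and only if $M\otimes_AK=0$ for
every $K$.

Let $\beta=k\alpha\in\M$ with $\gcd(\alpha)$ invertible in $A$. Taking for $M$
the quotient of $D_\beta(A)$ by the class of $e_k(x^\alpha)$, we see from
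Proposition~\ref{P:field} that this class generates $D_\beta(A)$. Taking
$M=D_\beta(A)$, we see that $D_\beta(A)\neq0$ if and only if
$Q_p(\beta)\le Q_p(d)$ for the characteristic $p$ of some $K$. If
$|\beta|\le d$, this inequality holds for every $p$ by~\ref{X:rules}. If
$|\beta|>d$, it fails for $p=0$. Hence $D_\beta(A)\neq0$ exactly when $\beta$ is
essential. In that case $e_k(x^\alpha)\ne0$, so $k\le d$. The theorem follows
by~\ref{X:indec}.
\end{proof}

\section{Remarks and an application}

\begin{remark}
The choice $k=\gcd(\beta)$ gives the theorem of the introduction. We may instead
let $k$ be the largest divisor of $\gcd(\beta)$ which is a product of primes not
invertible in $A$. These two choices are the collections $\mathcal{C}_2$ and
$\mathcal{C}_1$ of~\cite[Thm.~7.19]{rydh}. That theorem is phrased for the
divided power $\Gamma^d_A(A[x_1,\dots,x_r])$, which is canonically isomorphic to
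$R$, with $\gamma^k(x^\alpha)\times\gamma^{d-k}(1)$ corresponding to
$e_k(x^\alpha)$, cf.~\cite[Prop.~IV.5]{roby}. The zero ring has to be excluded
only because it needs no generators.
\end{remark}

\begin{example}
For $r=3$ and $\beta=(1,1,1)$ we find
\[
L_\beta=u_{111}-u_{100}u_{011}-u_{010}u_{101}-u_{001}u_{110}
+2u_{100}u_{010}u_{001}.
\]
The degree is $2$ in characteristic two and $3$ otherwise. So for $d=2$, the
power sum $e_1(x_1x_2x_3)$ is needed as a generator exactly when $2$ is not
invertible in $A$.
\end{example}

\begin{remark}\label{R:compare}
In characteristic zero $L_\beta(F)=\beta_i\,[x^\beta]\log F$. The coefficient of
$u^\nu$ in this polynomial is $\pm\beta_i(|\nu|-1)!/\prod_\gamma\nu_\gamma!$. Up
to normalization these are the numbers computed in~\cite[Prop.~7.15]{rydh},
whose $p$-adic orders are the subject of the Main Lemma there. In our proof they
are never considered individually. The first step of that lemma, which removes
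powers of $p$ from $\beta$, is replaced by the exponent $q$ in~\eqref{E:L}. The
factorizations to which its next steps reduce, with all factors but one linear,
reappear in the substitution $f=\ell+cx^\epsilon$.
\end{remark}

\begin{corollary}[{\cite[Cor.~8.8]{rydh}}]\label{C:bound}
Let $A\neq0$, and let $a_pt^{b_p}$ be the leading term of $Q_p(d)$. Let $N$ be
the largest of the numbers $d$ and $(a_p+r-1)p^{b_p}-r$, where $p$ runs through
the primes not invertible in $A$. Then $R$ is generated by elements of total
degree at most $N$, but not by elements of total degree less than $N$.
\end{corollary}

\begin{proof}
Any generating set can be replaced by the multihomogeneous components of its
elements. By Theorem~\ref{T:main} it thus suffices to show that $N$ is the
maximum of $|\beta|$ over the essential $\beta$.

Let $p$ be a non-invertible prime, and write $a=a_p$ and $b=b_p$. The
multidegree $(d,0,\dots,0)$ is essential. So is $(ap^b-1,p^b-1,\dots,p^b-1)$,
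unless it is zero, because its $Q_p$ is $(a-1)t^b$ plus lower terms. Hence the
value $N$ is attained.

Conversely, suppose that $|\beta|>d$ and $Q_p(\beta)\le Q_p(d)$. Then $r\ge2$
by~\ref{X:rules}, and evaluation at $t=p$ shows that $Q_p(\beta)\neq Q_p(d)$.
Let $t^h$ be the highest power at which they differ. Then $h\le b$ and
$\sum_i\floor{\beta_i/p^h}\le\floor{d/p^h}-1\le(a+1)p^{b-h}-2$. Therefore
\[
|\beta|\le(a+1)p^b-2p^h+r(p^h-1)\le(a+r-1)p^b-r.\qedhere
\]
\end{proof}

\begin{thebibliography}{CHP90}

\bibitem[CHP90]{chp}
H.~E.~A. Campbell, I.~Hughes and R.~D. Pollack, \emph{Vector invariants of
symmetric groups}, Canad. Math. Bull. \textbf{33} (1990), 391--397.

\bibitem[Dom09]{domokos}
M.~Domokos, \emph{Vector invariants of a class of pseudo-reflection groups and
multisymmetric syzygies}, J. Lie Theory \textbf{19} (2009), 507--525.

\bibitem[Fes02]{feshbach}
M.~Feshbach, \emph{The mod 2 cohomology rings of the symmetric groups and
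invariants}, Topology \textbf{41} (2002), 57--84.

\bibitem[Fle98]{fleischmann}
P.~Fleischmann, \emph{A new degree bound for vector invariants of symmetric
groups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1703--1712.

\bibitem[Jun93]{junker}
F.~Junker, \emph{Ueber symmetrische Functionen von mehreren Reihen von
Ver\"anderlichen}, Math. Ann. \textbf{43} (1893), 225--270.

\bibitem[MM65]{milnor-moore}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of
Math. (2) \textbf{81} (1965), 211--264.

\bibitem[Ric96]{richman}
D.~R. Richman, \emph{Explicit generators of the invariants of finite groups},
Adv. Math. \textbf{124} (1996), 49--76.

\bibitem[Rob63]{roby}
N.~Roby, \emph{Lois polynomes et lois formelles en th\'eorie des modules}, Ann.
Sci. \'Ecole Norm. Sup. (3) \textbf{80} (1963), 213--348.

\bibitem[Rus15]{russell}
H.~Russell, \emph{Abelianized fundamental group of the affine space over a
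finite field and big Witt vectors in several variables}, arXiv:1509.01749.

\bibitem[Ryd07]{rydh}
D.~Rydh, \emph{A minimal set of generators for the ring of multisymmetric
functions}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 1741--1769;
arXiv:0710.0470.

\bibitem[Sch52]{schlafli}
L.~Schl\"afli, \emph{\"Uber die Resultante eines Systemes mehrerer algebraischer
Gleichungen}, Denkschr. Kais. Akad. Wiss. Math.-Natur. Kl. \textbf{4} (1852).

\bibitem[Vac05]{vaccarino}
F.~Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier
(Grenoble) \textbf{55} (2005), 717--731.

\end{thebibliography}

\end{document}
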